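\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{A short proof of the triforce theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fox, Sah, Sawhney, Stoner, and Zhao proved that the least triforce density of a 3-uniform hypergraph with edge density $\delta$ is $\delta^{4-o(1)}$ and $\omega(\delta^4)$. We give a simpler proof. By H\"older's inequality, the triforce density is at least the fourth power of the $L^{4/3}$ norm of the codegree function. The lower bound then follows from the triangle removal lemma in one paragraph, with no cleaning and no case analysis. The argument works in every uniformity.

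The same inequality shows that the weaker diamond-free lemma already suffices. We also give a short self-contained form of the Sah--Sawhney--Zhao construction of sets with no popular difference for three-dimensional corners.
\end{abstract}

\maketitle

\section{Introduction}

A set of density $\delta$ in $[N]=\{1,\dots,N\}$ always has a \emph{popular difference} for 3-term progressions: some $d\neq0$ is the common difference of at least $(\delta^3-o(1))N$ of them. This is a theorem of Green \cite{Green}. Green and Tao \cite{GT} proved the analogue for 4-term progressions, and Ruzsa \cite[Appendix]{BHK} showed that it fails for longer ones.

For \emph{corners} $(x,y),(x+d,y),(x,y+d)$, the number of copies that one can guarantee for a single $d$ is governed by an extremal problem for hypergraphs. This was shown by Mandache \cite{Man} over $\mathbb{F}_p^n$, and by Berger \cite{Berger} over general abelian groups. The hypergraph involved is the \emph{triforce}, whose edges are $1'23$, $12'3$ and $123'$. Its density in a measurable function $W\colon[0,1]^3\to[0,1]$ is
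\[
T(W)=\int_{[0,1]^6}W(x',y,z)\,W(x,y',z)\,W(x,y,z')\,dx\,dy\,dz\,dx'\,dy'\,dz'.
\]
Write $m(\delta)$ for the infimum of $T(W)$ subject to $\int W=\delta$. Write $g(\delta)$ for the infimum of the triforce density over 3-uniform hypergraphs of edge density at least $\delta$. All densities in hypergraphs are homomorphism densities.

Mandache proved $\delta^4\le m(\delta)=O(\delta^{3.13})$. The main theorem of Fox, Sah, Sawhney, Stoner, and Zhao determines the exponent and shows that it is not attained.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{FSSSZ}}]\label{thm:main}
As $\delta\to0$, both $m(\delta)$ and $g(\delta)$ are $\delta^{4-o(1)}$, and both are $\omega(\delta^4)$.
\end{theorem}

Here $\omega(\delta^4)$ denotes a quantity whose ratio to $\delta^4$ tends to infinity. There is a version in every uniformity. The \emph{$k$-force} has vertices $1,\dots,k,1',\dots,k'$, and its $i$th edge is obtained from $\{1,\dots,k\}$ by replacing $i$ with $i'$. Define $g_k(\delta)$ for the $k$-force as $g(\delta)$ was defined for the triforce.

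\begin{theorem}[{\cite[Theorem 1.5]{FSSSZ}}]\label{thm:k}
For each fixed $k\ge3$, the function $g_k(\delta)$ is $\delta^{k+1-o(1)}$ and $\omega(\delta^{k+1})$ as $\delta\to0$.
\end{theorem}

The purpose of this note is to simplify the proof of these theorems. The upper bound comes directly from the Ruzsa--Szemer\'edi construction, and we keep it as in \cite{FSSSZ}. The work lies in the lower bound, of which the only earlier proof we know is that of \cite{FSSSZ}. (Nie and Spiro \cite{NS} recover and generalize the exponents, but not the $\omega$ bounds.) That proof first deletes triples repeatedly until every covered pair has large codegree. It then splits into two cases according to the number of triangles formed by these pairs. In the harder case it applies the triangle removal lemma, selects the ``strong'' pairs among those removed, and counts triforces through them.

We replace the deletion process, the two cases and the strong pairs by one inequality. If $f(y,z)=\int W(x,y,z)\,dx$ is the codegree function, then
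\begin{equation}\label{eq:intro}
T(W)\ge\norm{f}_{4/3}^4.
\end{equation}
The bound $T(W)\ge\delta^4$ is the same statement with the $L^1$ norm. The gain from $4/3>1$ is that, when $T(W)=O(\delta^4)$, no small set of pairs can carry a constant fraction of the mass of $W$. The removal lemma produces just such a set.

The proof of \eqref{eq:intro} is a variant of the H\"older argument behind Chu's inequality \cite{Chu}, which gives $T(W)\ge\delta^4$. The idea of applying the removal lemma to the pairs of large codegree is from \cite{FSSSZ}. For Theorem~\ref{thm:main} we use the same two classical inputs as that paper, the triangle removal lemma and Behrend's construction, and none of its lemmas.

Some input of removal type is unavoidable, as the next result shows. Call $H\subseteq[n]^3$ \emph{rigid} if
\[
(x',y,z),\ (x,y',z),\ (x,y,z')\in H\quad\text{implies}\quad(x',y',z')=(x,y,z).
\]
Equivalently, $H$ is the set of triangles of a tripartite graph in which every edge lies in exactly one triangle. Let $\rho(n)n^2$ be the largest size of a rigid set, so that $0<\rho(n)\le1$. The \emph{diamond-free lemma} of Ruzsa and Szemer\'edi \cite{RSz} says that $\rho(n)\to0$.

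\begin{theorem}\label{thm:diamond}
Let $n\ge2$, $\rho=\rho(n)$ and $\delta=\rho/n$. Then
\[
m(\delta)\le\frac{\delta^4}{\rho^3}\qquad\text{and}\qquad m(2\delta)\ge\frac{\delta^4}{216\,\rho}.
\]
\end{theorem}

The first inequality is essentially \cite[Lemma 2.1]{FSSSZ}, and it shows that Theorem~\ref{thm:main} implies the diamond-free lemma. The second appears to be new. The lower bound in \cite{FSSSZ} is expressed through the triangle removal lemma, whose bounds are not known in general to be comparable to those of the diamond-free lemma; see \cite{FZ}.

The second main result of \cite{FSSSZ} concerns corners in three dimensions.

\begin{theorem}[{\cite[Theorem 1.6]{FSSSZ}}]\label{thm:corner}
There is $c>0$ with the following property. For all $0<\delta<1/2$ and $N\ge2$, some $A\subseteq[N]^3$ with $|A|\ge\delta N^3$ contains, for each $d\neq0$, at most $\delta^{c\log(1/\delta)}N^3$ corners
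\[
(x,y,z),\ (x+d,y,z),\ (x,y+d,z),\ (x,y,z+d).
\]
\end{theorem}

This was stated in \cite{FSSSZ} for large $N$, and Sah, Sawhney, and Zhao \cite{SSZ} have already found a much easier proof. Section~\ref{sec:corner} gives a shorter, self-contained form of their argument; the main idea there is theirs. The proof of Theorem~\ref{thm:main} does not depend on Theorems~\ref{thm:diamond} and~\ref{thm:corner}.

\section{Triforce densities}

We use the following two classical results.

\smallskip
\noindent\emph{Behrend's construction} \cite{Beh}. There is a constant $C_0>0$ such that, for every $n$, some $\Lambda\subseteq\ZZ/n\ZZ$ with $|\Lambda|\ge ne^{-C_0\sqrt{\log n}}$ has no solution to $a+b=2c$ other than $a=b=c$.

\smallskip
\noindent\emph{The triangle removal lemma} \cite{RSz}. Let $\epsilon(t)\le1$ be the least number such that, for every $n$, every tripartite graph with parts of size $n$ and at most $tn^3$ triangles can be made triangle-free by deleting at most $\epsilon(t)n^2$ edges. Then the nondecreasing function $\epsilon(t)$ tends to $0$ as $t\to0$.

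\smallskip
Averaging $W$ over the cubes of a fine grid preserves $\int W$. It changes $W$ arbitrarily little in $L^1$, and so changes $T(W)$ arbitrarily little. Hence in defining $m(\delta)$ we may take $W\colon V^3\to[0,1]$ with $V$ finite, and replace integrals by uniform averages $\EE$. Scaling down the indicator function of a hypergraph shows that $m(\delta)\le g(\delta)$. For Theorem~\ref{thm:main} it therefore suffices to bound $g$ from above and $m$ from below.

\subsection{The upper bound}\label{sec:upper}
Take $\Lambda$ as above, and let
\[
H=\{(x,x+a,x+2a):x\in\ZZ/n\ZZ,\ a\in\Lambda\}.
\]
This set is rigid. Indeed, if $(x,y,z')$, $(x',y,z)$, $(x,y',z)$ lie in $H$ with differences $a,b,c$ respectively, then $a+b=z-x=2c$. So $a=b=c$, and the three triples coincide.

Regard $H$ as a hypergraph on three disjoint copies of $\ZZ/n\ZZ$. A homomorphism from the triforce sends $1,2,3$ to different parts, and sends $i'$ to the same part as $i$. By rigidity its image is a single edge. Thus the edge density is $6n|\Lambda|/(3n)^3$, and the triforce density is $6n|\Lambda|/(3n)^6\le n^{-4}$. For small $\delta$, the choice
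\begin{equation}\label{eq:n}
n=\bigl\lfloor\delta^{-1}e^{-2C_0\sqrt{\log(1/\delta)}}\bigr\rfloor
\end{equation}
makes the edge density at least $\delta$. Hence $g(\delta)\le\delta^4e^{O(\sqrt{\log(1/\delta)})}=\delta^{4-o(1)}$.

\subsection{The lower bound}
Given $W\colon V^3\to[0,1]$, let $f_i$ be the average of $W$ over its $i$th variable. We call the values of $f_1(y,z)$, $f_2(x,z)$, $f_3(x,y)$ the \emph{codegrees} of the corresponding pairs. Then $T:=T(W)=\EE f_1f_2f_3$.

\begin{lemma}\label{lem:holder}
For $i=1,2,3$ we have $\EE f_i^{4/3}\le T^{1/3}$, that is, $\norm{f_i}_{4/3}\le T^{1/4}$.
\end{lemma}

\begin{proof}
Read $W/f_j$ as $0$ where $W=0$. Averaging first over the $j$th variable shows that $\EE[W/f_j]\le1$. By H\"older's inequality and $W\le1$,
\[
\EE f_1^{4/3}=\EE\,Wf_1^{1/3}
\le\bigl(\EE\,Wf_1f_2f_3\bigr)^{1/3}\Bigl(\EE\frac{W}{f_2}\Bigr)^{1/3}\Bigl(\EE\frac{W}{f_3}\Bigr)^{1/3}\le T^{1/3}.
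\]
The cases $i=2,3$ are symmetric.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\EE W=6\tau>0$, then $\tau^4\le T\cdot\epsilon(T/\tau^3)$.
\end{lemma}

\begin{proof}
Let $G$ be the tripartite graph, on three copies of $V$, formed by the pairs of codegree at least $\tau$. Since $f_1f_2f_3\ge\tau^3$ on each triangle, $G$ has at most $(T/\tau^3)|V|^3$ triangles. So some set $S$ of at most $\epsilon|V|^2$ edges meets every triangle, where $\epsilon=\epsilon(T/\tau^3)$. Every triple $(x,y,z)$ now contains a pair that is outside $G$ or inside $S$. The triples with $yz\notin G$ contribute $\EE f_1\mathbf 1_{f_1<\tau}\le\tau$ to $\EE W$. Those with $yz\in S$ contribute
\[
\EE f_1\mathbf 1_{yz\in S}\le\norm{f_1}_{4/3}\,\epsilon^{1/4}\le(T\epsilon)^{1/4},
\]
by H\"older's inequality and Lemma~\ref{lem:holder}. The same holds for $xz$ and $xy$, so $6\tau\le3\tau+3(T\epsilon)^{1/4}$.
\end{proof}

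If $T\le C\tau^4$, then Lemma~\ref{lem:lower} gives $1\le C\epsilon(C\tau)$. For any fixed $C$ this fails once $\tau$ is small. Hence $m(\delta)=\omega(\delta^4)$, and Theorem~\ref{thm:main} is proved.

\begin{remark}
Nothing is lost quantitatively. Taking $C=1/\epsilon(\tau/\epsilon(\tau))\le1/\epsilon(\tau)$, we see that $T<C\tau^4$ would give $1<C\epsilon(C\tau)\le1$. So $m(6\tau)\ge\tau^4/\epsilon(\tau/\epsilon(\tau))$. Up to the normalization of $\epsilon$, this is the bound of \cite[Lemma 2.2]{FSSSZ}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:k}}
For the upper bound, take $k$ disjoint copies of $\ZZ/n\ZZ$. Make $(x_1,\dots,x_k)$ an edge when $(x_1,x_2,x_3+\dots+x_k)$ lies in the set $H$ of Section~\ref{sec:upper}. There are $n^{k-2}|\Lambda|$ edges.

A homomorphism from the $k$-force sends $1,\dots,k$ to different parts, and sends $i'$ to the same part as $i$. After relabeling, say that $i$ and $i'$ go to $x_i$ and $x_i'$ in the $i$th part, and put $z=x_3+\dots+x_k$. Then $H$ contains $(x_1',x_2,z)$, $(x_1,x_2',z)$, and $(x_1,x_2,z+x_i'-x_i)$ for every $i\ge3$. Rigidity forces $x_i'=x_i$ for all $i$. So the $k$-force density is at most $k!\,n^{k-1}/(kn)^{2k}\le n^{-k-1}$, while the edge density is $k!\,k^{-k}|\Lambda|/n^2$. With $n$ as in \eqref{eq:n}, we get $g_k(\delta)\le\delta^{k+1-o(1)}$.

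For the lower bound we use, as in \cite{FSSSZ}, the simplex removal lemma \cite{Gow,NRS,RSk}. It provides a nondecreasing function $\epsilon_k$, with $\epsilon_k(t)\to0$ as $t\to0$, for which the following holds. If a $k$-partite $(k-1)$-uniform hypergraph with parts of size $n$ has at most $tn^k$ cliques on $k$ vertices, then deleting at most $\epsilon_k(t)n^{k-1}$ edges destroys all of them.

Let $W\colon V^k\to[0,1]$ have $\EE W=2k\tau>0$, and define $f_1,\dots,f_k$ as before. The $k$-force density is $T=\EE f_1\cdots f_k$, and
\[
\EE f_1^{1+1/k}=\EE\,Wf_1^{1/k}\le\bigl(\EE\,Wf_1\cdots f_k\bigr)^{1/k}\prod_{j=2}^k\Bigl(\EE\frac{W}{f_j}\Bigr)^{1/k}\le T^{1/k}.
\]
So $\norm{f_i}_{1+1/k}\le T^{1/(k+1)}$ for every $i$. The $(k-1)$-tuples of codegree at least $\tau$ span at most $(T/\tau^k)|V|^k$ cliques. Splitting $\EE W$ as in Lemma~\ref{lem:lower} gives
\[
2k\tau\le k\tau+k\bigl(T\cdot\epsilon_k(T/\tau^k)\bigr)^{1/(k+1)}.
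\]
Thus $T\le C\tau^{k+1}$ implies $1\le C\epsilon_k(C\tau)$, which fails for small $\tau$. \qed

\subsection{Proof of Theorem~\ref{thm:diamond}}
We combine Lemma~\ref{lem:holder} with the standard method of sampling and deletion. Related uses of that method appear in \cite{CLS,FZ,NS}.

\begin{lemma}\label{lem:sample}
For every $W\colon V^3\to[0,1]$ and every $n\ge1$,
\[
\EE W\le\frac{\rho(n)}{n}+3(nT)^{1/3}+n^3T.
\]
\end{lemma}

\begin{proof}
Choose $x_a,y_b,z_c\in V$, for $a,b,c\in[n]$, independently and uniformly. Put each $(a,b,c)$ into a set $H$ independently with probability $W(x_a,y_b,z_c)$. The expected size of $H$ is $n^3\EE W$.

First delete every triple that agrees with another triple of $H$ in two coordinates. Given $x_a,y_b,z_c$, the probability that $H$ contains both $(a,b,c)$ and some $(a',b,c)$ with $a'\neq a$ is at most
\[
W\min(1,nf_1)\le W\cdot(nf_1)^{1/3}.
\]
By Lemma~\ref{lem:holder} and symmetry, the expected number of deleted triples is at most $3n^3(nT)^{1/3}$.

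Next delete one triple from each remaining configuration $(a',b,c),(a,b',c),(a,b,c')$ with $a'\ne a$, $b'\ne b$ and $c'\ne c$. The expected number of such configurations is at most $n^6T$.

The resulting set is rigid. Indeed, a surviving configuration must have one equality, say $a'=a$. Then $(a,b,c)$ survived the first step, which forces $b'=b$ and $c'=c$. So at most $\rho(n)n^2$ triples remain, and taking expectations proves the lemma.
\end{proof}

The indicator function of a largest rigid set has mean $\rho/n$ and triforce density $\rho/n^4$. This is the first inequality of Theorem~\ref{thm:diamond}. If $\EE W=2\rho/n$, then Lemma~\ref{lem:sample} shows that $3(nT)^{1/3}$ or $n^3T$ is at least $\rho/(2n)$. Since $\rho\le1$, either alternative gives $T\ge\rho^3/(216n^4)$, which is the second inequality. \qed

\begin{remark}
Lemma~\ref{lem:sample} also yields $m(\delta)=\omega(\delta^4)$ from the diamond-free lemma alone. Suppose that $\EE W=\delta$ and $T\le C\delta^4$ occur for arbitrarily small $\delta$. Fix $\eta>0$, take $n=\lceil\eta/\delta\rceil$, divide by $\delta$, and let $\delta\to0$. We obtain $1\le3(C\eta)^{1/3}+C\eta^3$, which is false for small $\eta$.
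\end{remark}

\section{Three-dimensional corners}\label{sec:corner}

\subsection{Idea of the construction}
Sah, Sawhney, and Zhao \cite{SSZ} place a different dilate of a Behrend-type set in each horizontal plane, so that a given difference can occur in only a few planes. We carry this out with an explicit coloring of the circle, in the spirit of the torus form of Behrend's construction due to Green and Wolf \cite{GW}. Passing to a largest color class avoids the blow-up and the transfer from a cyclic group. Below, $\norm{s}$ is the distance from $s$ to the nearest integer.

\begin{lemma}\label{lem:color}
For every integer $\ell\ge1$ there is a coloring $\chi$ of $\RR/\ZZ$ with at most $32^\ell$ colors such that $\chi(t-s)=\chi(t)=\chi(t+s)$ implies $\norm{s}<2^{-\ell^2-1}$.
\end{lemma}

\begin{proof}
Put $q=2^\ell$, and let $u(t)\in[0,1)^\ell$ be the vector of fractional parts of $t,qt,\dots,q^{\ell-1}t$. Color $t$ by the integer parts of the coordinates of $2u(t)$ together with the integer part of $4q^2|u(t)|^2$. This uses at most $2^\ell\cdot4q^2\ell\le32^\ell$ colors.

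Suppose that $t-s,t,t+s$ have the same color. The vectors $u(t+s)-u(t)$ and $u(t)-u(t-s)$ are both congruent to $u(s)$ modulo $\ZZ^\ell$, and both lie in $(-\frac12,\frac12)^\ell$. So they equal the same vector $v$, and
\[
2|v|^2=|u(t+s)|^2+|u(t-s)|^2-2|u(t)|^2<\frac{2}{4q^2}.
\]
Hence $\norm{q^js}<1/(2q)$ for $0\le j<\ell$. As $\norm{qr}=q\norm{r}$ whenever $\norm{r}<1/(2q)$, we conclude that $q^{\ell-1}\norm{s}=\norm{q^{\ell-1}s}<1/(2q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:corner}}
If $\delta>32^{-2}$, take $A=[\lceil N/2\rceil]\times[N]^2$. It has at most $\frac23N^3$ points, so it works for small enough $c$.

Otherwise $\ell=\lfloor\log_{32}(1/\delta)\rfloor$ is at least $2$. By Bertrand's postulate there is a prime $p$ with $N<p\le2N$. Color $(x,y,z)\in[N]^3$ by $\chi((x-y)z/p)$, and let $A$ be a largest color class. Then $|A|\ge32^{-\ell}N^3\ge\delta N^3$.

If $A$ contains $(x,y,z)$, $(x+d,y,z)$ and $(x,y+d,z)$ with $d\ne0$, then $|d|<p$, and Lemma~\ref{lem:color} gives $\norm{dz/p}<2^{-\ell^2-1}$. For fixed $d$, the numbers $dz$ with $z\in[N]$ are distinct nonzero residues modulo $p$. So at most $2^{-\ell^2}p$ values of $z$ are possible. The number of corners with difference $d$ is therefore at most
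\[
2^{1-\ell^2}N^3\le2^{-\ell^2/2}N^3\le\delta^{c\log(1/\delta)}N^3
\]
for a small absolute constant $c>0$. \qed

\section{An open problem}

Both bounds in Theorem~\ref{thm:diamond} exceed $\delta^4$ by a power of $1/\rho$, but the powers are $3$ and $1$. It would be interesting to close this gap. Lemma~\ref{lem:holder} itself cannot be improved. If $W(x,y,z)$ is the indicator of $yz\in S$, where $S$ is a regular bipartite graph of density $s$, then $T=\norm{f_1}_{4/3}^4=s^3$.

\begin{thebibliography}{99}

\bibitem{Beh} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{BHK} V. Bergelson, B. Host, and B. Kra, \emph{Multiple recurrence and nilsequences}, with an appendix by I. Ruzsa, Invent. Math. \textbf{160} (2005), 261--303.

\bibitem{Berger} A. Berger, \emph{Popular differences for corners in abelian groups}, arXiv:1909.12350.

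\bibitem{Chu} Q. Chu, \emph{Multiple recurrence for two commuting transformations}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 771--792.

\bibitem{CLS} D. Conlon, J. Lee, and A. Sidorenko, \emph{Extremal numbers and Sidorenko's conjecture}, Int. Math. Res. Not. (2024).

\bibitem{FSSSZ} J. Fox, A. Sah, M. Sawhney, D. Stoner, and Y. Zhao, \emph{Triforce and corners}, Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020), 209--223; arXiv:1903.04863.

\bibitem{FZ} J. Fox and Y. Zhao, \emph{Removal lemmas and approximate homomorphisms}, arXiv:2104.11626.

\bibitem{Gow} W. T. Gowers, \emph{Hypergraph regularity and the multidimensional Szemer\'edi theorem}, Ann. of Math. \textbf{166} (2007), 897--946.

\bibitem{Green} B. Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. \textbf{15} (2005), 340--376.

\bibitem{GT} B. Green and T. Tao, \emph{An arithmetic regularity lemma, an associated counting lemma, and applications}, in An irregular mind, Bolyai Soc. Math. Stud. 21, 2010, 261--334.

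\bibitem{GW} B. Green and J. Wolf, \emph{A note on Elkin's improvement of Behrend's construction}, in Additive number theory, Springer, 2010, 141--144.

\bibitem{Man} M. Mandache, \emph{A variant of the corners theorem}, arXiv:1804.03972.

\bibitem{NRS} B. Nagle, V. R\"odl, and M. Schacht, \emph{The counting lemma for regular $k$-uniform hypergraphs}, Random Structures Algorithms \textbf{28} (2006), 113--179.

\bibitem{NS} J. Nie and S. Spiro, \emph{Sidorenko hypergraphs and random Tur\'an numbers}, arXiv:2309.12873.

\bibitem{RSk} V. R\"odl and J. Skokan, \emph{Applications of the regularity lemma for uniform hypergraphs}, Random Structures Algorithms \textbf{28} (2006), 180--194.

\bibitem{RSz} I. Z. Ruzsa and E. Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, in Combinatorics (Keszthely, 1976), Vol. II, North-Holland, 1978, 939--945.

\bibitem{SSZ} A. Sah, M. Sawhney, and Y. Zhao, \emph{Patterns without a popular difference}, Discrete Anal. (2021), Paper No. 8; arXiv:2004.07722.

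\end{thebibliography}

\end{document}
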